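\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Assume}{Assumptions}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}

\title{Exact Thresholds and Optimal Weights for Period Estimation\\ with Misspecified Models and Heteroskedastic Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periods are commonly estimated by fitting a few harmonics to $n$ observations, by weighted least squares, at each of a very large number $N$ of frequencies. The harmonic model is seldom correct, and weighting by the inverse error variances has been seen to lower the chance of finding the period. We determine this chance asymptotically. For every weighting $w$ there is an explicit constant $R(w)$ such that the period is found when $\lim n^{-1}\log N<R(w)$ and missed when $\lim n^{-1}\log N>R(w)$. We also find the limiting probability in the critical window. Neither depends on the daily or seasonal gaps in the observations. We then construct weights from the data which attain $\sup_wR(w)$. They need no pilot period, no knowledge of the signal's shape and no correct error bars. For Gaussian errors, equal weights and inverse variance weights can each multiply the required sample size by an unbounded factor. Adding the mean squared misfit to the variances loses only a bounded factor, and is exactly optimal in the strong signal limit.
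\end{abstract}

\tableofcontents

\section{Introduction}

A model need not be correct to find a period. Astronomers fit one or two harmonics to stars whose variation is far from sinusoidal and report the frequency which fits best. The measurements differ in precision, so the fit is usually weighted by the inverse error variances. Long \cite{long} showed that in misspecified linear regression this can be worse than using no weights, and found the best weights there. He observed the same effect in period estimation, the problem which motivated his work, but his theory does not cover it. Here we determine when a weighted harmonic fit finds the period and how the weights should be chosen.

Suppose
\begin{equation}\label{eq:model}
y_i=f(\omega_0t_i)+\sigma_i\epsilon_i,\qquad 1\le i\le n,
\end{equation}
where $f$ is an unknown function of period one, the times $t_i\in[0,T]$ are random, and $\omega_0$ lies in a fixed compact interval $\Omega\subset(0,\infty)$. Each observation has a label $m_i$, and $\sigma_i=\sigma(m_i)$. The label may be $\sigma_i$ itself, a quoted error bar which is wrong, or a group membership. A \emph{weight function} is a measurable function $w(m)$ bounded away from $0$ and $\infty$. Let $\G$ be the real trigonometric polynomials of degree at most $K$, where $K\ge1$ is fixed. We study
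\begin{equation}\label{eq:est}
\widehat\omega(w)=\operatorname*{argmin}_{\omega\in\Omega}\ \min_{g\in\G}\ \sum_{i=1}^nw(m_i)\{y_i-g(\omega t_i)\}^2 .
\end{equation}
The number of resolvable frequencies is $N=T|\Omega|$. An estimator \emph{succeeds} if it is within $1/T$ of $\omega_0$.

We show that $\widehat\omega(w)$ has a sharp transition from failure to success at $n\approx(\log N)/R(w)$, and we give a formula for $R(w)$. The formula has an unexpected consequence. The best weights can be found from the unordered pairs $(y_i,m_i)$ and the number $N$, before any frequency has been tried. This yields an adaptive estimator whose threshold is at least that of every weight function. For Gaussian errors we also compare $R(w)$ with the information limit, and obtain a simple rule for when error bars are better ignored than used in the standard way.

Section \ref{sec:astro} describes the astronomical problem and the mechanism behind the results. Section \ref{sec:theory} discusses earlier work and states the theorems. Section \ref{sec:num} gives a numerical illustration and Section \ref{sec:disc} concludes. All proofs are in the appendix.

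\section{Period Finding with Misspecified Models in Astronomy}\label{sec:astro}

With $w=\sigma^{-2}$, estimator \eqref{eq:est} is the generalized Lomb--Scargle method when $K=1$ \cite{zk} and the multiharmonic periodogram otherwise \cite{sc}. Following \cite{long}, we call this choice standard WLS and call $w=1$ OLS. On RR Lyrae light curves reduced to $n=30$ points, with $K=1$, standard WLS found $64\%$ of the periods in \cite{long} and OLS found $78\%$.

Such data are sparse. A baseline of $3000$ days and a search range of $4$ cycles per day give $\log N\approx9.4$, which is comparable to $n$. The main risk is that one of thousands of unrelated frequencies fits better than the true one. An asymptotic variance says nothing about this risk. We therefore let $\log N$ grow in proportion to $n$.

\subsection{Sinusoidal Fit and False Peaks}

The estimator is unchanged when a constant is added to the $y_i$, so we take $\int f=0$. Integrals without limits are over $\mathbb T=\mathbb R/\mathbb Z$, and $\|g\|^2=\int g^2$. Let $f_K$ be the projection of $f$ on $\G$ and define
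\[
S=\|f_K\|^2,\qquad \Delta=\|f-f_K\|^2 .
\]
Thus $S$ is the power the model can capture and $\Delta$ is the mean squared misfit. The estimator maximizes the periodogram
\[
P_w(\omega)=\max_{g\in\G}\frac1n\sum_{i=1}^nw(m_i)\{2y_ig(\omega t_i)-g(\omega t_i)^2\}.
\]
The true peak has height close to $S\,\E[w]$. At most other frequencies the phases $\omega t_i$ look like uniform variables unrelated to the data. The best of $N$ such arrangements is a large deviation, and its height depends on the weights. If a few observations carry most of the weight, some frequency will line those few up. We will show that this picture is exact.

\section{Asymptotic Theory}\label{sec:theory}

\subsection{Problem Setup and Related Literature}

Let $U$ be uniform on $\mathbb T$ and independent of $(m,\epsilon)$, and put $Y=f(U)+\sigma(m)\epsilon$. We write $w$ for $w(m)$ and $a_j$ for the Fourier coefficients of $f$.

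Hall, Reimann and Rice \cite{hrr} and L\'evy-Leduc, Moulines and Roueff \cite{lmr} prove asymptotic normality of frequency estimators under irregular sampling. There $T$ is of order $n$ and false peaks are negligible. Baluev \cite{bal1,bal2} approximates the law of the highest peak under pure Gaussian noise, and in \cite{bal3} includes an additive variance term in the periodogram. Eftekhari, Romberg and Wakin \cite{erw} show that order $\log N$ random samples suffice to locate a pure tone. None of these gives the probability of finding the period of a misspecified signal or its dependence on the weights.

Several of our tools come from information theory. Without the minimum over $g$, formula \eqref{eq:R} below is the generalized mutual information of mismatched decoding \cite{ks,survey}. Its second order refinement is studied in \cite{smg}, and its optimization over state dependent metrics in \cite{wz}. The tilting argument in Lemma \ref{lem:peaks} and the Shannon lower bound behind Theorem \ref{thm:info} are standard in rate distortion theory; see \cite{dk}. Merhav \cite{merhav} treats threshold effects in estimation as phase transitions. In those settings the competing signals are independent or orthogonal. Here they are all generated by the same $n$ times, which also generate the data, and the shape is refitted at every frequency.

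\subsection{Asymptotic Results}

\begin{Assume}[Signal and Errors]\label{as:1}
The sequences $(t_i)$, $(m_i)$, $(\epsilon_i)$ are i.i.d.\ and mutually independent, with $\E[\epsilon]=0$, $\E[\epsilon^2]=1$ and $\E[\epsilon^4]<\infty$. The function $\sigma(m)$ is bounded away from $0$ and $\infty$. The function $f$ has bounded variation, and for every rational $\rho>0$ with $\rho\ne1$,
\begin{equation}\label{eq:harm}
S_\rho:=\sum_{|k|\le K,\ k\rho\in\mathbb Z}|a_{k\rho}|^2<S .
\end{equation}
Only the law of the times depends on $n$.
\end{Assume}

Condition \eqref{eq:harm} says that, with unlimited data, the model captures more power at $\omega_0$ than at $\rho\omega_0$. It holds if the first $K$ harmonics of $f$ are strictly stronger than all the others.

\begin{Assume}[Sampling]\label{as:2}
The $t_i$ have a density on $[0,T]$ bounded by $L/T$, where $L$ is fixed, and $r_n:=n^{-1}\log N\to r\in(0,\infty)$.
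\end{Assume}

The density is otherwise arbitrary, so observations may be confined to nights and seasons. Our statements hold for all $\omega_0\in\Omega$ outside a Lebesgue null set which depends only on $K$ and the sampling densities. This set is empty when the times are uniform on $[0,T]$.

For $s\ge0$ and $g\in\G$ define
\begin{align}
\imath_{s,g}&=-sw\,\{Y-f_K(U)\}^2-\log\int e^{-sw\{Y-g(u)\}^2}du,\nonumber\\
R(w)&=\min_{g\in\G}\ \sup_{s\ge0}\ \E[\imath_{s,g}].\label{eq:R}
\end{align}
We show in Section \ref{app:psi} that $0<R(w)<\infty$, that the set $\G^*$ of minimizers is compact, and that for $g\in\G^*$ the supremum is attained at a unique $s_g>0$. Let $(G_g)_{g\in\G^*}$ be the continuous centered Gaussian process with the covariance of $(\imath_{s_g,g})_{g\in\G^*}$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, for almost every $\omega_0$ and every weight function $w$:
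\begin{enumerate}
\item[(a)] The probability that $\widehat\omega(w)$ succeeds tends to $1$ if $r<R(w)$ and to $0$ if $r>R(w)$.
\item[(b)] If $\log N=nR(w)+x\sqrt n+o(\sqrt n)$, this probability tends to
\[
P\Big(\min_{g\in\G^*}G_g>x\Big),
\]
provided the minimum has no atom at $x$.
\end{enumerate}
\end{thm}

The proof is in Section \ref{app:main}. The function $\imath_{s,g}$ depends on $g$ only through the law of $g(U)$. If this law is the same for all minimizers and $V=\operatorname{Var}(\imath_{s_g,g})>0$, the limit in (b) is $\Phi(-x/\sqrt V)$.

The proof shows that the highest peak among frequencies unrelated to $\omega_0$ converges in probability to
\begin{equation}\label{eq:Psi}
\Psi(w,r)=\sup_{g\in\G}\ \inf_{s>0}\ \frac1s\Big\{r+\E\Big[\log\int e^{sw\{2Yg(u)-g(u)^2\}}du\Big]\Big\},
\end{equation}
and that $R(w)$ is the solution of $\Psi(w,R)=S\,\E[w]$. We write $R^*=\sup_wR(w)$.

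\subsection{OLS and Standard WLS}

In this subsection and the next, $\epsilon\sim N(0,1)$, $m=\sigma$, and Assumptions \ref{as:1} hold. Define
\[
w_\Delta(\sigma)=(\sigma^2+\Delta)^{-1}.
\]
This is the weight function of \cite{long} for the harmonic design at the true frequency, with the trace as criterion.

\begin{thm}\label{thm:factor}
Suppose $\Delta>0$. There are positive constants $c_1,c_2,c_3$, depending only on $f$ and $K$, with the following properties.
\begin{enumerate}
\item[(a)] For every distribution of $\sigma$,
$\ c_1\E[w_\Delta]\le R(w_\Delta)\le R^*\le c_2\E[w_\Delta]$.
\item[(b)] If $\sigma=c$ with probability $\delta\in(0,1)$ and $\sigma=1$ otherwise, then $R(1)\to0$ as $c\to\infty$.
\item[(c)] If $\sigma=1/c$ with probability $\delta\in(0,1)$ and $\sigma=1$ otherwise, then $R(\sigma^{-2})\le c_3\delta$ for all large $c$.
\end{enumerate}
\end{thm}

Section \ref{app:factor} has the proof. In (b) and (c), $R^*\ge c_1(1-\delta)/(1+\Delta)$. So OLS and standard WLS can each need arbitrarily many times more observations than the best weighting, while $w_\Delta$ cannot. Part (c) shows that better data can hurt. Making one percent of the measurements very precise reduces the threshold of standard WLS to at most $c_3/100$.

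\subsection{Improving on OLS and Standard WLS}

Let $C=I(U;Y\mid\sigma)$ be the mutual information between phase and measurement. By the usual strong converse argument, recalled in Section \ref{app:info}, no estimator has a nonvanishing success probability, averaged over $\omega_0\in\Omega$, when $r>C$. This is so even if $f$ is known. Define
\[
\mathcal L(w)=\tfrac12\log\E[w\,(\sigma^2+\Delta)]-\tfrac12\E\log\{w\,(\sigma^2+\Delta)\}.
\]
By Jensen's inequality $\mathcal L(w)\ge0$, with equality only when $w\propto w_\Delta$.

\begin{thm}\label{thm:info}
For every weight function,
\begin{equation}\label{eq:gap}
0\le C-R(w)\le\tfrac12\E\log(1+\Delta/\sigma^2)+\mathcal L(w).
\end{equation}
We have $R^*=C$ if and only if $\Delta=0$. If $f$ is replaced by $Af_K+(f-f_K)$ and $A\to\infty$, then $C-R(w)$ converges to the right side of \eqref{eq:gap}, and $C-R^*\to\tfrac12\E\log(1+\Delta/\sigma^2)$.
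\end{thm}

See Section \ref{app:info}. For strong signals the loss thus has two parts. The first is due to the misspecified model, and no weighting removes it. The second is due to the weights, and only $w_\Delta$ removes it. In this limit OLS beats standard WLS when
\[
\log(\E[\sigma^2]+\Delta)<\E[\log\sigma^2]+\log(1+\Delta\E[\sigma^{-2}]).
\]
If $\log\sigma$ is nonconstant and symmetric about $\log\sigma_0$, this reduces to $\Delta>\sigma_0^2$. OLS is then the better of the two exactly when the root mean square misfit exceeds the median error bar.

\subsection{Unknown Shape and Unknown Error Variances}

We return to general errors and labels. To use $w_\Delta$ one needs the $\sigma_i$ and the misfit at the unknown frequency, and Theorem \ref{thm:info} identifies $w_\Delta$ as optimal only in a limit. Formula \eqref{eq:Psi} offers a way around both problems. Among weights of mean one, the true peak always has height $S$. The best weights are therefore those which minimize $\Psi$, and $\Psi$ involves only the marginal law of $(Y,m)$.

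Let $\mathcal P_n$ be nested partitions of the label space, with at most $\log n$ cells, which together generate its $\sigma$-field. Let $\mathcal W_n$ be the functions which are constant on cells and take values in $[1/\log n,\log n]$. Let $\widehat\Psi(w)$ be \eqref{eq:Psi} with $r=r_n$ and with the expectation replaced by the average over the pairs $(y_i-\bar y,m_i)$. Define
\begin{equation}\label{eq:what}
\widehat w\in\operatorname{argmin}\Big\{\widehat\Psi(w):\ w\in\mathcal W_n,\ \frac1n\sum_{i=1}^nw(m_i)=1\Big\}.
\end{equation}

\begin{thm}\label{thm:adapt}
Under Assumptions \ref{as:1} and \ref{as:2}, for almost every $\omega_0$, the estimator $\widehat\omega(\widehat w)$ succeeds with probability tending to $1$ whenever $r<R^*$.
\end{thm}

The proof is in Section \ref{app:adapt}. When $r>R^*$ every weight function fails, by Theorem \ref{thm:main}. We note two features of $\widehat w$.
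\begin{itemize}
\item It does not use the individual times, a pilot frequency or the function $\sigma(m)$. In particular it covers variances known only up to a constant, and variances known only by group.
\item Problem \eqref{eq:what} is convex and has at most $\log n$ variables. Indeed, the expression inside \eqref{eq:Psi} is jointly convex in $(w,1/s)$, being a perspective function. Evaluating the objective requires a maximization over $2K+1$ coefficients, but no search over frequencies.
\end{itemize}

\section{Numerical Illustration}\label{sec:num}

Take the error distribution from the simulation in \cite{long}, in which $\sigma$ equals $0.01$, $0.1$, $1$ with probabilities $0.05$, $0.9$, $0.05$. The table gives the strong signal limit of $C-R(w)$ from Theorem \ref{thm:info}. The entries are values of the formula, not simulation results.
\begin{center}
\begin{tabular}{cccc}
\hline
$\sqrt\Delta$ & OLS & standard WLS & $w_\Delta$\\
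\hline
0.03 & 0.90 & 0.21 & 0.10\\
0.1 & 0.97 & 0.97 & 0.43\\
0.3 & 1.35 & 2.00 & 1.21\\
\hline
\end{tabular}
\end{center}
To first order, a difference of $d$ between two columns is a factor $e^{nd}$ in the number of frequencies that can be searched. The ranking of OLS and standard WLS reverses at the median error bar.

\section{Discussion}\label{sec:disc}

\subsection{Other Problems in Astronomy}

Lemma \ref{lem:hit} makes no use of least squares. It compares the foldings at false frequencies with independent uniform foldings, so it should also be useful for template fits, box searches and phase dispersion methods. We have assumed that the error variance is independent of the phase. This fails for faint stars, whose errors grow with magnitude. We have not treated that case, nor a number of harmonics which grows with $n$.

\subsection{Conclusions}

The success of a weighted harmonic fit on sparse data is governed by the constant $R(w)$. Under misspecification, inverse variance weights can make this constant arbitrarily small, because false frequencies need only fit the most precise points. Adding the misfit to the variances prevents this. When the misfit or the variances are unknown, the weights which minimize the predicted height of the highest false peak attain the best threshold of any weighting.

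\appendix
\section{Technical Notes}

Write $e(x)=e^{2\pi ix}$, and let $w_-$ and $w_+$ be lower and upper bounds for $w$. On $\G$, both $\|g\|_\infty$ and $\|g'\|_\infty$ are $O(\|g\|)$. A nonzero $g$ has finitely many zeros, so Dini's theorem gives
\[
\theta(x):=\sup_{g\in\G,\ \|g\|=1}\int e^{-xg^2}\longrightarrow0\qquad(x\to\infty).
\]

\subsection{Properties of $\Psi$}\label{app:psi}

For $z=(y,m)$ and $Z=(Y,m)$ put
\[
\ell_g(z,u)=w(m)\{2yg(u)-g(u)^2\},\qquad \lambda_{s,g}(z)=\log\int e^{s\ell_g(z,u)}du,\qquad \Lambda(s,g)=\E[\lambda_{s,g}(Z)].
\]
Let $\psi(g,r)=\inf_{s>0}\{r+\Lambda(s,g)\}/s$, so that $\Psi(w,r)=\sup_g\psi(g,r)$. The following hold for any law of $Z$ with $\E[Y^2]<\infty$, including an empirical law.

\begin{enumerate}
\item[(P1)] If $g$ is nonconstant, $s\,\partial_s\Lambda-\Lambda$ is the mean Kullback--Leibler divergence of the density proportional to $e^{s\ell_g(Z,\cdot)}$ from the uniform density. Its derivative is $s\,\partial_s^2\Lambda>0$. It increases from $0$ to $\infty$, because the density concentrates on a finite set as $s\to\infty$. So it equals $r$ at a unique $s(g,r)$, which is continuous in $(g,r)$. The infimum defining $\psi$ is attained there and equals $\partial_s\Lambda$. Hence $\psi(g,\cdot)$ increases strictly from $\E\int\ell_g$ to $\E\max_u\ell_g$.

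\item[(P2)] Changing $g$, $w$ or $Y$, so that $\ell_g$ becomes $\tilde\ell$, changes $\psi$ by at most $\E\sup_u|\ell_g-\tilde\ell|$.

\item[(P3)] The function $\psi(g,\cdot)$ is concave and nondecreasing on $[0,\infty)$, and is bounded in modulus by $D=\E\sup_u|\ell_g|$. So $0\le\psi(g,r')-\psi(g,r)\le2D(r'-r)/r$ for $r'\ge r$.

\item[(P4)] Given $r_1$, choose $x$ with $\theta(x)\le e^{-r_1-1}$. Use $2yg-g^2\le2y^2-g^2/2$ and $s=2x/(w_-\|g\|^2)$ to get
\[
\psi(g,r)\le2\E[wY^2]-w_-\|g\|^2/(2x),\qquad r\le r_1 .
\]
As $\psi(0,r)=0$, the supremum over $g$ is attained, and only in the ball $\|g\|^2\le4x(w_+/w_-)\E[Y^2]$.

\item[(P5)] We have $\Psi(w,r)\ge\min(r,\frac12)\,(\E[w|Y|])^2/\E[w]$. To see this, let $q(u)=1+\delta\operatorname{sgn}(Y)\cos2\pi u$ with $\delta^2=\min(2r,1)$. Then $\int q\log q\le\delta^2/2\le r$, so Jensen's inequality gives $\psi(g,r)\ge\E\int\ell_g\,q$. For $g=A\cos2\pi u$ the right side is $A\delta\E[w|Y|]-A^2\E[w]/2$. Maximize over $A$.
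\end{enumerate}

Now take the population law, for which $\E[wY]=0$, and put $\tau=S\,\E[w]>0$. Constant $g$ have $\psi(g,r)\le0$, so by (P5) the maximizers of $\psi(\cdot,r)$ are nonconstant. By (P1)--(P4) they form a compact set, and $\Psi(w,\cdot)$ is continuous and strictly increasing.

As $r\downarrow0$, $\psi(g,r)\downarrow-\|g\|^2\E[w]$, so $\Psi\to0$ by Dini's theorem. Taking $g=A\cos2\pi u$ with $A$ large shows that $\Psi\to\E[wY^2]>\tau$ as $r\to\infty$. Thus $\Psi(w,r)=\tau$ has a unique root in $(0,\infty)$.

Finally $\imath_{s,g}=s\ell_{f_K}(Z,U)-\lambda_{s,g}(Z)$, so
\begin{equation}\label{eq:dual}
\E[\imath_{s,g}]=s\tau-\Lambda(s,g).
\end{equation}
Hence $\psi(g,r)<\tau$ if and only if $r<\sup_s\E[\imath_{s,g}]$. It follows that the root is $R=R(w)$, that $\G^*$ is the set of maximizers of $\psi(\cdot,R)$, and that $s_g=s(g,R)$.

\subsection{The Observing Window}\label{app:window}

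Let $W(\nu)=\E[e(\nu t)]$, $M=n^2$, $H=n^9$ and
\[
\V=\{\nu\in\mathbb R:\ |W(\nu)|>1/H\}.
\]
If $|\nu|\ge\delta/T$, then $\nu t$ modulo $1$ has density at most $L(1+1/\delta)$. Therefore
\begin{equation}\label{eq:Wgap}
|W(\nu)|\le1-\gamma(\delta)\quad\text{for }|\nu|\ge\delta/T,
\end{equation}
with $\gamma(\delta)>0$ independent of $n$. For large $n$, every $\omega t$ with $\omega\in\Omega$ has density at most $2L$ modulo $1$.

By Plancherel's theorem $\int_{\mathbb R}|W|^2\le L/T$. Since $W$ is $2\pi T$-Lipschitz, $|W|\ge1/(2H)$ within distance $1/(4\pi TH)$ of $\V$. A $1/T$-separated subset of $\V$ thus has at most $8\pi LH^3$ points, and $\V$ is covered by $O(H^3)$ intervals of length $1/T$. Consider the condition
\begin{equation}\label{eq:generic}
j\omega_0\notin k\V+k'\V+[-2K/T,2K/T]\quad\text{for all integers }1\le|j|\le H,\ \ |k|,|k'|\le2K .
\end{equation}
It fails on a set of measure $O(H^7/T)$, which is summable in $n$. By the Borel--Cantelli lemma, almost every $\omega_0$ satisfies it for all large $n$. For uniform times $\V\subset[-H/T,H/T]$, so every $\omega_0$ does. We fix such an $\omega_0$ from now on.

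\begin{lem}\label{lem:pop}
Let $F(g,\omega)=\E[2f(\omega_0t)g(\omega t)-g(\omega t)^2]$, and let $b_k$ be the Fourier coefficients of $g\in\G$. There is $\gamma>0$ such that, uniformly in $\omega\in\Omega$ and up to errors $O((1+\|g\|^2)/n)$,
\begin{align}
F(g,\omega)&\le S-\gamma&&\text{if }|\omega-\omega_0|\ge1/T,\label{eq:far}\\
F(g,\omega_0+h/T)&=\sum_{|k|\le K}\big\{|a_kW(kh/T)|^2-|b_k-a_kW(-kh/T)|^2\big\}&&\text{if }|h|\le1.\label{eq:near}
\end{align}
\end{lem}

\begin{proof}
Bounded variation gives $a_j=O(1/|j|)$. Since $\omega_0t$ has bounded density modulo $1$, truncating the Fourier series of $f$ at $M$ costs $O(\|g\|/n)$. Then $F$ becomes
\[
2\sum_{|j|\le M,\ |k|\le K}a_j\bar b_kW(j\omega_0-k\omega)-\sum_{k,l}b_k\bar b_lW((k-l)\omega).
\]
Call $(j,k)\ne(0,0)$ \emph{active} if $|j|\le M$, $|k|\le2K$ and $j\omega_0-k\omega\in\V$. Inactive nonzero pairs contribute $O((1+\|g\|^2)M/H)$ in total. By \eqref{eq:generic}, active pairs have $k\ne0$. Two active pairs satisfy $(k'j-kj')\omega_0\in k'\V-k\V$, so \eqref{eq:generic} forces $k'j=kj'$. Thus all active pairs have the same ratio $\rho=j/k$.

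If there are none, or $\rho=0$, the first sum is negligible because $a_0=0$, and $F\le0$ up to the stated error. Otherwise no pair $(0,k)$ is active, and the second sum is $\|g\|^2$ up to that error. Completing the square gives
\[
F\le\sum_{|k|\le K,\ k\rho\in\mathbb Z}|a_{k\rho}|^2\,|W(k(\rho\omega_0-\omega))|^2 .
\]
For $|\rho|\ne1$ this is at most $S_{|\rho|}$. Only finitely many $\rho$ have $S_\rho>S/2$, so the gap in \eqref{eq:harm} is uniform. For $|\rho|=1$ use \eqref{eq:Wgap}. This proves \eqref{eq:far}.

If $\omega=\omega_0+h/T$, an active pair has $(j-k)\omega_0\in\V+kh/T$, so $j=k$. Completing the square gives \eqref{eq:near}.
\end{proof}

\begin{lem}\label{lem:gram}
There is $\eta>0$ such that, with probability tending to $1$, $n^{-1}\sum_ig(\omega t_i)^2\ge\eta\|g\|^2$ for all $g\in\G$ and $\omega\in\Omega$.
\end{lem}

\begin{proof}
For fixed $\omega$ and $\|g\|=1$, Markov's inequality gives
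\[
P\Big(n^{-1}\sum_ig(\omega t_i)^2\le1/x\Big)\le\{2eL\theta(x)\}^n .
\]
Choose $x$ so that this is at most $e^{-n(r+1)}$. The square root of the average is Lipschitz in $(g,T\omega)$, with a constant depending only on $K$. A union bound over a net of $O(N)$ points gives the result with $\eta=1/(4x)$.
\end{proof}

\subsection{Folding at False Frequencies}\label{app:fold}

Divide $\Omega$ into $\lceil NM\rceil$ equal cells. Call a cell \emph{resonant} if it contains an $\omega$ with $|\omega-\omega_0|\le1/T$, or with $j\omega_0+k\omega\in\V$ for some $|j|\le H$ and $1\le|k|\le H$. By the covering of $\V$ there are $n^{O(1)}$ resonant cells. Let $\Res$ be their union, and let $\Omega_n$ be the set of midpoints of the other cells. Then $N_1:=|\Omega_n|\sim NM$.

Divide $\mathbb T^n$ into cubes of side $1/M$, and let $\xi(\omega)$ be the cube which contains $(\omega t_1,\dots,\omega t_n)$. We use the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{dt} in the following form, obtained from the version for point sets by weak approximation. Suppose a probability measure on $\mathbb T^d$, $d\le3$, has continuous marginals, and its Fourier coefficients are at most $1/H$ in modulus for $0<\|h\|_\infty\le H$. Then the measure of any box differs from its volume by $O(H^{-1}\log^3H)$. For boxes of side $1/M$ the relative error is $O(n^{-2})$, and over $n$ independent observations it is $O(1/n)$.

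By \eqref{eq:generic} this applies to $\omega_0t$, so $\xi(\omega_0)$ is within $O(1/n)$ of uniform in total variation. From $\xi(\omega_0)$ and independent randomization we can therefore generate i.i.d.\ uniform $U_1,\dots,U_n$ such that $(U_1,\dots,U_n)\in\xi(\omega_0)$ with probability $1-O(1/n)$. Put $Y_i=f(U_i)+\sigma_i\epsilon_i$ and $Z_i=(Y_i,m_i)$. The $(Z_i,U_i)$ are i.i.d.\ copies of $(Z,U)$. The oscillations of $f$ on the $M$ arcs sum to at most its total variation, so
\begin{equation}\label{eq:couple}
n^{-1}\sum_i|y_i-Y_i|=O_P(1/M).
\end{equation}
Let $\mathcal F$ be generated by $\xi(\omega_0)$, the randomization and all $(m_i,\epsilon_i)$. The $Z_i$ are $\mathcal F$-measurable.

\begin{lem}\label{lem:hit}
There is a constant $c_0$ with the following property. Let $\mathcal A$ be an $\mathcal F$-measurable union of cubes, of volume $p$, and let $X$ be the number of $\omega\in\Omega_n$ with $\xi(\omega)\subset\mathcal A$. For large $n$,
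\[
P(X>0\mid\mathcal F)\le2N_1p,\qquad P(X=0\mid\mathcal F)\le O(1/n)+\frac{n^{c_0}}{N_1p}.
\]
\end{lem}

\begin{proof}
For $\omega\in\Omega_n$ the inequality above applies to $(\omega_0t,\omega t)$. So given $\mathcal F$, the law of $\xi(\omega)$ is uniform up to a factor $1+O(1/n)$, and $\E[X\mid\mathcal F]=(1+O(1/n))N_1p$. This gives the first bound.

The inequality also applies to $(\omega_0t,\omega t,\omega't)$ unless $j\omega_0+k\omega+l\omega'\in\V$ for some $|j|,|k|\le H$ and $1\le|l|\le H$. For each $\omega$, only $n^{O(1)}$ points $\omega'\in\Omega_n$ are exceptional in this way, including $\omega$ itself. Hence
\[
\E[X^2\mid\mathcal F]\le(1+O(1/n))N_1^2p^2+n^{O(1)}N_1p .
\]
Chebyshev's inequality gives the second bound.
\end{proof}

\subsection{Heights of the Peaks}\label{app:peaks}

Let $\Lambda_n$, $\psi_n$, $\Psi_n$, $s_n$ be the quantities of Section \ref{app:psi} for the empirical law of $Z_1,\dots,Z_n$. We consider either one fixed $w$, or all $w\in\mathcal W_n$ at once.

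The least squares fit $\widehat g$ at any frequency satisfies $\sum w(m_i)\widehat g(\omega t_i)^2\le\sum w(m_i)y_i^2$. By Lemma \ref{lem:gram} and (P4), with probability tending to $1$ all these fits, and all maximizers of $\psi_n(\cdot,r')$ for $r'\le r+1$, lie in a ball $\mathcal B\subset\G$ containing $f_K$. Its radius is $O(1)$ in the fixed case and $O(\log n)$ in the uniform case.

For $u\in\mathbb T^n$ write $\bar\ell_g(u)=n^{-1}\sum_i\ell_g(Z_i,u_i)$. For $g\in\mathcal B$, each of the following changes this average by $O_P(1/M)$ in the fixed case and by $O_P(M^{-1}\log^3n)$ in the uniform case: replacing $Y_i$ by $y_i$, moving all phases by $O(1/M)$, and moving $g$ or $w$ by $1/M$. We call these \emph{rounding errors}.

We also use a standard consequence of \cite[Theorems 2.7.11 and 2.14.2]{vw}. Suppose a class of functions is Lipschitz in a parameter ranging over a compact subset of Euclidean space, with envelope and Lipschitz constant bounded in $L^2$ uniformly in $n$. Then its empirical process $\mathbb G_n$ is uniformly $O_P(1)$ and asymptotically equicontinuous.

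\begin{lem}\label{lem:peaks}
For fixed $w$,
\begin{align}
\sup_{\omega\notin\Res}P_w(\omega)&=\Psi_n(w,r_n)+O_P(n^{-1}\log n)=\Psi(w,r)+o_P(1),\label{eq:false}\\
\sup_{\omega\in\Res,\ |\omega-\omega_0|>1/T}P_w(\omega)&\le(S-\gamma)\E[w]+o_P(1),\label{eq:alias}\\
\sup_{|\omega-\omega_0|\le1/T}P_w(\omega)&=n^{-1}\sum_i\ell_{f_K}(Z_i,U_i)+o_P(n^{-1/2}).\label{eq:true}
\end{align}
Uniformly over $w\in\mathcal W_n$, \eqref{eq:alias} holds,
\begin{equation}\label{eq:unif}
\sup_{\omega\notin\Res}P_w(\omega)\le\Psi_n(w,r_n)+o_P(1),\qquad\text{and}\qquad P_w(\omega_0)\ge S\,\E[w]-o_P(1).
\end{equation}
\end{lem}

\begin{proof}
\begin{enumerate}
\item \textbf{Upper bound for $\omega\notin\Res$.} Chernoff's bound gives
\[
\vol\{u:\ \bar\ell_g(u)>\psi_n(g,r')\}\le e^{-nr'} .
\]
Take the union of these sets over a $1/M$-net of $\mathcal B$, which has $n^{O(1)}$ points. Let $\mathcal A$ consist of the cubes contained in the union. If $r'=r_n+c\,n^{-1}\log n$ with $c$ large, then $N_1\vol(\mathcal A)\to0$. By Lemma \ref{lem:hit}, with probability tending to $1$ every cube $\xi(\omega)$, $\omega\in\Omega_n$, contains a point outside the union. Up to rounding errors, $P_w(\omega)\le\Psi_n(w,r')$ for all $\omega\notin\Res$. By (P3) we may replace $r'$ by $r_n$ at cost $O_P(n^{-1}\log n)$.

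In the uniform case, extend the union over a $1/M$-net of $\mathcal W_n$, which has $e^{O(\log^2n)}$ points, and take $r'=r_n+n^{-1/2}$. With (P2) and (P3) this gives the first part of \eqref{eq:unif}.

\item \textbf{Convergence of $\Psi_n$.} Fix $w$ and let $r'\to r$. By the uniform law of large numbers, $\Lambda_n$ and its first two $s$-derivatives converge uniformly on compact sets. By (P1), $s_n(g,r')\to s(g,r)$ and $\psi_n(g,r')\to\psi(g,r)$ uniformly on compact sets of nonconstant $g$. By (P2), the second convergence is uniform on $\mathcal B$. Thus $\Psi_n(w,r')\to\Psi(w,r)$, and the maximizers of $\psi_n(\cdot,r')$ approach those of $\psi(\cdot,r)$, all in probability.

\item \textbf{Lower bound for $\omega\notin\Res$.} Now take $r'=r_n-c\,n^{-1}\log n$. Let $g$ maximize $\psi_n(\cdot,r')$ and let $s=s_n(g,r')$. By part 2, with probability tending to $1$, $(s,g)$ lies in a fixed compact set on which $s>0$ and $g$ is nonconstant.

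Give $u\in\mathbb T^n$ the product density proportional to $e^{sn\bar\ell_g(u)}$, and put $X=n\{\bar\ell_g(u)-\psi_n(g,r')\}$. By (P1) this density equals $e^{nr'+sX}$, and $X$ is a sum of independent centered variables. Its variance is $n\,\partial_s^2\Lambda_n\asymp n$. The third absolute moments sum to $O(\sum_i(1+|Y_i|)^3)=O(n)$. By the Berry--Esseen theorem, the event $0\le X\le c'$ has probability at least $n^{-1/2}$ under this density if the constant $c'$ is large. Therefore
\[
\vol\Big\{u:\ \max_{g\in\mathcal B}\bar\ell_g(u)\ge\Psi_n(w,r')\Big\}\ge n^{-1/2}e^{-nr'-sc'} .
\]
Let $\mathcal A$ consist of the cubes which meet this set. For $c$ large, $N_1\vol(\mathcal A)\ge n^{c_0+1}$. By Lemma \ref{lem:hit}, with probability tending to $1$ some $\omega\in\Omega_n$ has $P_w(\omega)\ge\Psi_n(w,r')$ up to rounding errors. With (P3), this completes \eqref{eq:false}.

\item \textbf{Resonant frequencies.} For $g\in\mathcal B$, the average defining $P_w(\omega)$ has mean $\E[w]F(g,\omega)$. In the uniform case it is a linear combination of $O(\log n)$ averages
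\[
n^{-1}\sum_i1\{m_i\in\Gamma\}\,y_i^p\,e(k\omega t_i),\qquad\Gamma\in\mathcal P_n,\quad p\in\{0,1\},\quad|k|\le2K,
\]
with coefficients $O(\log^3n)$. In the fixed case, replace the indicator by $w(m_i)$. The summands are bounded by a constant times $1+|y_i|$, and there are $n^{O(1)}$ resonant cells. Symmetrization and Hoeffding's inequality bound the largest deviation from the mean over the midpoints of these cells by $O_P(\sqrt{\log n/n})$. After rounding, the criterion is $\E[w]F(g,\omega)+o_P(1)$ uniformly on $\mathcal B\times\Res$. Lemma \ref{lem:pop} now gives \eqref{eq:alias} and the second part of \eqref{eq:unif}.

\item \textbf{The true peak.} Fix $w$ and write $\omega=\omega_0+h/T$, $|h|\le1$. The summands are Lipschitz in $(h,g)$ with constant $O(1+|y_i|)$. By \eqref{eq:near} their mean is at most $\tau+O(1/n)$, with equality at $(0,f_K)$. By \eqref{eq:Wgap} and $|W(kh/T)-1|\le2\pi K|h|$, the mean is below $\tau$ by a fixed margin outside any neighborhood of $(0,f_K)$. So the maximizer converges in probability to $(0,f_K)$. By equicontinuity, the maximum exceeds the value at $(0,f_K)$ by $o_P(n^{-1/2})$. Rounding gives \eqref{eq:true}. \qedhere
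\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

By Lemma \ref{lem:peaks} the true peak converges to $\tau$, the other resonant peaks stay below $\tau$ by a fixed margin, and the highest remaining peak converges to $\Psi(w,r)$. By Section \ref{app:psi}, $\Psi(w,r)-\tau$ has the sign of $r-R(w)$. This proves (a).

For (b) we have $r=R$ and $x_n:=\sqrt n(r_n-R)\to x$. Work on a compact neighborhood of $\G^*$ containing no constants. Write $s_g=s(g,R)$ and $\widehat s_g=s_n(g,r_n)$. Evaluating each of the two infima at the minimizer of the other gives
\[
\frac{x_n+\mathbb G_n\lambda_{\widehat s_g,g}}{\widehat s_g}\le\sqrt n\,\{\psi_n(g,r_n)-\psi(g,R)\}\le\frac{x_n+\mathbb G_n\lambda_{s_g,g}}{s_g}.
\]
The functions $\lambda_{s,g}$ are Lipschitz in $(s,g)$ on compact sets with constant $O(1+|y|)$, and $\widehat s_g\to s_g$ uniformly. So the two bounds differ by $o_P(1)$ uniformly in $g$.

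We have $\psi(g,R)\le\tau$, with equality on $\G^*$, and the maximizers of $\psi_n$ approach $\G^*$. Equicontinuity therefore yields
\[
\sqrt n\,\{\Psi_n(w,r_n)-\tau\}=\max_{g\in\G^*}\frac{x+\mathbb G_n\lambda_{s_g,g}}{s_g}+o_P(1).
\]
By \eqref{eq:false} and \eqref{eq:true}, $\sqrt n$ times the difference between the true peak and the highest peak outside $\Res$ is
\[
\min_{g\in\G^*}\frac{\mathbb G_n\imath_{s_g,g}-x}{s_g}+o_P(1)\ \xrightarrow{\ d\ }\ \min_{g\in\G^*}\frac{G_g-x}{s_g}.
\]
The limit has the sign of $\min_gG_g-x$, which is nonzero almost surely. With \eqref{eq:alias}, this proves (b). \qed

\subsection{Proof of Theorem \ref{thm:factor}}\label{app:factor}

For $\alpha\ge0$ and a fixed $\sigma\ge0$, let
\[
\phi_\sigma(\alpha)=\alpha S-\E\Big[\log\int e^{\alpha\{2Yf_K(u)-f_K(u)^2\}}du\ \Big|\ \sigma\Big].
\]
Taking $g=f_K$ in \eqref{eq:R} gives
\begin{equation}\label{eq:phi}
R(w)\le\sup_{s\ge0}\E[\phi_\sigma(sw)]\le\E\Big[\sup_{\alpha\ge0}\phi_\sigma(\alpha)\Big].
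\end{equation}
The function $\phi_\sigma$ is concave. Jensen's inequality in $u$ gives $\phi_\sigma(\alpha)\le2\alpha S$, and in $\epsilon$ it gives $\phi_\sigma\le\phi_0$. As $\alpha\to\infty$,
\[
\phi_\sigma(\alpha)/\alpha\to\E\Big[\min_u\{Y-f_K(u)\}^2-\{Y-f_K(U)\}^2\ \Big|\ \sigma\Big].
\]
This is negative if $\sigma^2+\Delta>0$, because $f_K(U)$ is almost surely interior to the range of $f_K$. So $\phi_\sigma$ attains its supremum. When $\Delta>0$, we also get $\phi_0(\alpha)\le c_3-c_4\alpha$ for some $c_3,c_4>0$.

For $\sigma>0$, let $C(\sigma)$ be the mutual information given $\sigma$, and let $q_\alpha(u\mid y)\propto e^{-\alpha\{y-f_K(u)\}^2}$. Then $\phi_\sigma(\alpha)=\E[\log q_\alpha(U\mid Y)\mid\sigma]$, so
\begin{equation}\label{eq:KL}
C(\sigma)-\phi_\sigma(\alpha)=\E\big[\mathrm{KL}\big(p(\cdot\mid Y,\sigma)\,\big\|\,q_\alpha(\cdot\mid Y)\big)\ \big|\ \sigma\big]\ge0,
\end{equation}
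where $p$ is the conditional density of $U$.

\begin{enumerate}
\item[(a)] Since $C(\sigma)\le\|f\|^2/(2\sigma^2)$, we have $\sup_\alpha\phi_\sigma\le\min\{c_3,\|f\|^2/(2\sigma^2)\}\le c_2w_\Delta(\sigma)$. With \eqref{eq:phi} this gives the upper bound.

For the lower bound let $\beta=\|f\|_\infty$ and $s=\Delta/(2\beta^2)$. Since $\Delta\le\beta^2$, $\alpha=sw_\Delta$ satisfies $2\alpha(\sigma^2+\beta^2)\le1$. By Hoeffding's lemma,
\[
\E[e^{2\alpha Yg(u)}\mid\sigma]\le e^{2\alpha^2(\sigma^2+\beta^2)g(u)^2}\le e^{\alpha g(u)^2}.
\]
Jensen's inequality gives $\Lambda(s,g)\le0$ for every $g$. By \eqref{eq:dual}, $R(w_\Delta)\ge sS\,\E[w_\Delta]$.

\item[(b)] Here $\E|Y|\to\infty$. By (P5), $\Psi(1,r)\to\infty$ for each $r>0$, so $R(1)\to0$.

\item[(c)] Rescale the weights to be $1$ on the precise observations and $c^{-2}$ on the others. By \eqref{eq:phi},
\[
R(\sigma^{-2})\le\sup_{s\ge0}\{\delta(c_3-c_4s)+2Ss/c^2\}=c_3\delta
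\]
as soon as $c^2\ge2S/(c_4\delta)$. \qed
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:info}}\label{app:info}

\begin{enumerate}
\item \textbf{The bounds.} Equations \eqref{eq:phi} and \eqref{eq:KL} give $R(w)\le C$. For the other bound, note that $\sqrt{\alpha/\pi}\int e^{-\alpha\{y-g(u)\}^2}du$ is the density of $g(U)+N(0,1/(2\alpha))$. Let $D_{\sigma,g}(\alpha)\ge0$ be the Kullback--Leibler divergence of the law of $Y$ given $\sigma$ from this law. Since $C$ is the conditional differential entropy of $Y$ minus $\frac12\E\log(2\pi e\sigma^2)$,
\begin{equation}\label{eq:slb}
C-\E[\imath_{s,g}]=\E\big[sw(\sigma^2+\Delta)-\tfrac12\log(2esw\sigma^2)\big]-\E[D_{\sigma,g}(sw)].
\end{equation}
The first expectation is minimized at $s=1/(2\E[w(\sigma^2+\Delta)])$, where it equals the right side of \eqref{eq:gap}. This proves \eqref{eq:gap}.

\item \textbf{Equality.} If $\Delta=0$, then \eqref{eq:gap} gives $R(\sigma^{-2})=C$. Suppose $\Delta>0$. Equality in \eqref{eq:KL} would make
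\[
\{2yf(u)-f(u)^2\}/(2\sigma^2)-\alpha\{2yf_K(u)-f_K(u)^2\}
\]
a function of $y$ alone. The coefficient of $y$ then shows that $f\in\G$, which is false. As $\phi_\sigma$ attains its supremum, $\sup_\alpha\phi_\sigma<C(\sigma)$ for each $\sigma$. So $R^*<C$ by \eqref{eq:phi}.

\item \textbf{Strong signals.} Put $f_\perp=f-f_K$, and fix $\sigma$ and $\alpha>0$. Let $p_A$ be the density of $Af_K(U)+f_\perp(U)+\sigma\epsilon$, and let $k_A$ be that of $Af_K(U)+\epsilon/\sqrt{2\alpha}$. We claim that $\mathrm{KL}(p_A\|k_A)\to0$.

After division by $A$, both laws converge in total variation to the law of $f_K(U)$. When $f_\perp$ is a step function, this follows from continuity of translation in $L^1$, because $f_K(U)$ has a density conditionally on each step. In general, replacing $f_\perp$ by a step function $\tilde f$ changes $p_A$ by at most $\int|f_\perp-\tilde f|/\sigma$ in total variation, for every $A$. Hence $p_A/k_A\to1$ in $p_A$-probability.

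Both densities are mixtures over $U$. By joint convexity, $\int_{\mathbb R}p_A^{1+\kappa}k_A^{-\kappa}$ is at most the average over $u$ of the same integral for $N(f_\perp(u),\sigma^2)$ and $N(0,1/(2\alpha))$. For small $\kappa>0$ this bound is finite and free of $A$. So $\log^+(p_A/k_A)$ is uniformly integrable, and the claim follows. Joint convexity also bounds $\mathrm{KL}(p_A\|k_A)$ uniformly in $A$, for $\sigma$ and $\alpha$ in compact subsets of $(0,\infty)$.

Take $g=Af_K$ in \eqref{eq:slb}. By dominated convergence the last term tends to $0$ for each $s>0$. The left side is convex in $s$ and its limit has a unique interior minimum, so the minima converge. Thus $\liminf\{C-R(w)\}$ is at least the right side of \eqref{eq:gap}, as required.

The same argument for a single $\sigma$ shows that $C(\sigma)-\sup_\alpha\phi_\sigma(\alpha)\to\frac12\log(1+\Delta/\sigma^2)$. Fatou's lemma and \eqref{eq:phi} give $\liminf(C-R^*)\ge\frac12\E\log(1+\Delta/\sigma^2)$. The reverse bound is \eqref{eq:gap} with $w=w_\Delta$. \qed
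\end{enumerate}

For completeness we recall why $C$ bounds all estimators. Let $\omega_0$ be uniform on $\Omega$. If each $y_i$ were drawn from the law of $Y$ given $\sigma_i$, independently of everything else, any estimator would succeed with probability at most $2/N$. The log density of that law has derivative $O(1+|y|)$. So by \eqref{eq:couple} and the law of large numbers, the log likelihood ratio of model \eqref{eq:model} against it is $nC+o_P(n)$. The success probability is therefore at most $2e^{n(C+\delta)}/N+o(1)$ for each $\delta>0$.

\subsection{Proof of Theorem \ref{thm:adapt}}\label{app:adapt}

Choose a weight function $w$ with $R(w)>r$, so that $\Psi(w,r)<S\,\E[w]$. The conditional expectations of $w$ given $\mathcal P_j$ have the same bounds as $w$ and converge to it in $L^2$. By (P2) and (P4), we may therefore assume that $w$ is constant on the cells of some fixed $\mathcal P_j$. Put $\bar w=n^{-1}\sum_iw(m_i)$. With probability tending to $1$, $w/\bar w$ is feasible in \eqref{eq:what}.

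By \eqref{eq:couple}, $n^{-1}\sum_i|y_i-\bar y-Y_i|=O_P(n^{-1/2})$. So (P2) and (P4) give $\widehat\Psi=\Psi_n(\cdot,r_n)+o_P(1)$ uniformly on $\mathcal W_n$. Since $\Psi_n$ is homogeneous of degree one in the weights,
\[
\Psi_n(\widehat w,r_n)\le\frac{\Psi_n(w,r_n)}{\bar w}+o_P(1)=\frac{\Psi(w,r)}{\E[w]}+o_P(1).
\]
The constant on the right is less than $S$. Sample and population means of functions in $\mathcal W_n$ differ by $o_P(1)$ uniformly, so $\widehat w$ has population mean $1+o_P(1)$. The uniform statements of Lemma \ref{lem:peaks} now give
\[
\sup_{|\omega-\omega_0|>1/T}P_{\widehat w}(\omega)\le\max\Big\{\frac{\Psi(w,r)}{\E[w]},\ S-\gamma\Big\}+o_P(1),\qquad P_{\widehat w}(\omega_0)\ge S-o_P(1).
\]
Hence $\widehat\omega(\widehat w)$ succeeds with probability tending to $1$. \qed

\end{document}
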